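# A short proof of Ornstein–Zernike asymptotics for the Ising model in a positive field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Ott's theorem on the truncated two-point function of the finite-range Ising ferromagnet in a positive field. It covers all dimensions, temperatures and directions. It includes the analyticity statements and the random-walk representation of the random-current cluster. The field makes the volume of a cluster exponentially costly, and this allows one averaging argument over parallel hyperplanes to replace the usual coarse-graining by trees.

## 1. Results and background

Let $d\ge1$ and $h>0$. The couplings $J_{yz}=J(y-z)\ge0$ are symmetric and of finite range, with $J(e_i)>0$ for each coordinate vector $e_i$. The inverse temperature is absorbed in $J$. An *edge* is a pair $\{y,z\}$ with $J_{yz}>0$. For finite $\Lambda\subset\mathbb Z^d$, put
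$$Z_\Lambda=2^{-|\Lambda|}\sum_{\sigma\in\{\pm1\}^\Lambda}\exp\Big(\sum_{\{y,z\}\subset\Lambda}J_{yz}\sigma_y\sigma_z+h\sum_{y\in\Lambda}\sigma_y\Big).$$
Write $\langle\cdot\rangle_\Lambda$ for the corresponding expectation and $\langle\cdot\,;\cdot\rangle_\Lambda$ for the covariance. Let
$$G(x)=\lim_{\Lambda\uparrow\mathbb Z^d}\langle\sigma_0;\sigma_x\rangle_\Lambda,\qquad \xi(x)=-\lim_{n\to\infty}\tfrac1n\log G([nx]).$$
We recall in Section 2 why $\xi$ is a norm. The Wulff shape is $\mathcal K=\{t:\ t\cdot y\le\xi(y)\text{ for all }y\}$.

**Theorem 1.** The norm $\xi$ is real-analytic on $\mathbb R^d\setminus\{0\}$. There is a positive real-analytic function $\psi$ on $\mathbb S^{d-1}$ such that, uniformly as $|x|\to\infty$,
$$G(x)=\frac{\psi(x/|x|)}{|x|^{(d-1)/2}}\,e^{-\xi(x)}\,(1+o(1)).$$

The second theorem describes the cluster that carries the correlation. A *piece* is a finite connected subgraph $\gamma\ni0$ of the interaction graph, with a marked vertex $D(\gamma)$. Its number of vertices is $|\gamma|$. The concatenation $\gamma\circ\gamma'$ is $\gamma\cup(D(\gamma)+\gamma')$, marked at $D(\gamma)+D(\gamma')$. Given a cone $Y$, a piece is *forward-contained* if $\gamma\subset Y$, *backward-contained* if $\gamma\subset D(\gamma)-Y$, and *diamond-contained* if both hold. For $D(\gamma)=x$, set
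$$\mathbf W(\gamma)=\lim_{\Lambda\uparrow\mathbb Z^d}\langle\sigma_0\sigma_x\rangle_\Lambda\,\mathbf P_\Lambda^{\varnothing,\{0,x\}}\big(\text{the component of $0$ is }\gamma,\ 0\not\leftrightarrow g\big).$$
Here $\mathbf P_\Lambda^{\varnothing,\{0,x\}}$ is the double random current measure and $g$ is the ghost vertex, both recalled in Section 2.

**Theorem 2.** For each $t\in\partial\mathcal K$ there are a cone $Y=\{y:t\cdot y\ge\kappa|y|\}$ with $\kappa>0$, finite measures $\rho_L$ and $\rho_R$ on backward- and forward-contained pieces respectively, and a probability measure $\mathbf p$ on diamond-contained pieces, with the following properties for some $c,C>0$. All three measures integrate $e^{c|\gamma|}$. For every $x\ne0$ and every bounded $f$,
$$\Big|\,e^{t\cdot x}\!\!\sum_{D(\gamma)=x}\!\!\mathbf W(\gamma)f(\gamma)-\sum_{k\ge0}\ \sum_{\gamma_L,\gamma_1,\dots,\gamma_k,\gamma_R}\!\!\rho_L(\gamma_L)\rho_R(\gamma_R)\prod_{i=1}^k\mathbf p(\gamma_i)\,f(\bar\gamma)\mathbf 1_{D(\bar\gamma)=x}\Big|\le C\|f\|_\infty e^{-c|x|},$$
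where $\bar\gamma=\gamma_L\circ\gamma_1\circ\dots\circ\gamma_k\circ\gamma_R$.

### Previous work

Both theorems are due to Ott [14, Theorems 1.3 and 2.2]. To recover his formulation of Theorem 2, absorb his factor $h^2$ in $\rho_L$ and note that $Y\setminus\{0\}$ lies in his cone $\{t\cdot y>(1-\delta)\xi(y)\}$ for $\delta$ close to $1$. Constant prefactors can be absorbed in the exponents at large distances. We do not need his assumption that $J$ has the symmetries of the lattice.

Ott's proof is the only one I know of. It rests on the theory of Campanino, Ioffe and Velenik [4, 5, 6]. It coarse-grains the cluster into a tree in two layers, and bounds the weight of a tree using ratio mixing for currents and a min-cut contour surgery. It then imports the cone-point theorem for trees from [6], creates microscopic cone points by a second surgery, and imports a factorization theorem for processes with memory from [15].

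Later work has simplified the last step. Ioffe, Ott, Shlosman and Velenik [12, Appendix A] obtain independent increments from an expansion with nonnegative terms; see also [3]. For finite clusters of supercritical percolation, Aoun and Khettabi [2] use a volume bound to choose cheap boundaries within the tree coarse-graining, and Fribergh and Hammond [7] prove a mass gap by iterated resampling.

### What is new

The contribution is the proof, and chiefly Section 3, which uses no coarse-grained trees.

* We cut the cluster along parallel hyperplanes chosen by averaging. This shows directly that most cross-sections have bounded diameter (Lemma 5). It replaces the coarse-graining, the contour surgery and the theory of trees.
* The one remaining surgery involves no cones, and it is counted by a single inequality (Lemma 6).
* Cones then come from a deterministic counting argument (Proposition 7).

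Several ideas are borrowed. The switching computation in Lemma 3(c) is from [14]. Lemma 6 is a pattern argument in the spirit of Kesten [13]. Section 4 is a version of the expansion in [12, 3], and Section 5 is the standard local limit computation. As noted above, paying for cuts with a volume bound also appears in [2].

All these steps are proved below. The only facts about the Ising model that we quote are the Griffiths and FKG inequalities [8], and the random-current expansion with its switching lemma [10, 1]. The constants $c,C>0$ may change from line to line.

## 2. Cluster weights

### Currents

Join a ghost vertex $g$ to each vertex of $\Lambda$, with coupling $h$. A current $\mathbf n$ assigns a nonnegative integer to each edge. Its weight is $w(\mathbf n)=\prod_eJ_e^{\mathbf n_e}/\mathbf n_e!$, and $\partial\mathbf n$ is the set of vertices at which the total current is odd. For $A\subset\Lambda$ of even size,
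$$\sum_{\partial\mathbf n=A}w(\mathbf n)=Z_\Lambda\langle\sigma_A\rangle_\Lambda .$$
For odd $|A|$ the same holds with sources $A\cup\{g\}$. For an event $\mathcal E$, write
$$[A,B;\mathcal E]=Z_\Lambda^{-2}\sum_{\partial\mathbf n=A,\ \partial\mathbf m=B}w(\mathbf n)w(\mathbf m)\mathbf 1_{\mathcal E}.$$
The probability measure $\mathbf P_\Lambda^{A,B}$ is proportional to $[A,B;\cdot\,]$. Connections use the edges with $\mathbf n+\mathbf m>0$ unless stated otherwise. As a source set, $\{u,u\}$ means $\varnothing$.

The *switching lemma* holds on any finite graph. It says that
$$\sum_{\partial\mathbf n=A,\ \partial\mathbf m=B}w(\mathbf n)w(\mathbf m)F(\mathbf n+\mathbf m)\mathbf 1_{u\leftrightarrow v}$$
is unchanged when $A,B$ are replaced by $A\triangle\{u,v\},B\triangle\{u,v\}$. Switching the pair $\{u,g\}$ in $\langle\sigma_u\rangle_\Lambda\langle\sigma_v\rangle_\Lambda$ gives
$$\langle\sigma_u;\sigma_v\rangle_\Lambda=[\varnothing,\{u,v\};\,u\not\leftrightarrow g].\tag{1}$$

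### Diagrams

For $y\notin\Delta$ we have $Z_{\Delta\cup\{y\}}/Z_\Delta=\langle f_y\rangle_\Delta$, where
$$f_y=\cosh\Big(h+\sum_{z\in\Delta}J_{yz}\sigma_z\Big)\in[1,C].$$
The function $f_y$ is a polynomial in the spins with nonnegative coefficients. By Griffiths' inequalities, $\langle f_y\rangle_\Delta$ therefore increases with $\Delta$. Removing vertices one at a time, we see that for finite $V$ the limit
$$q(V)=\lim_{\Lambda\uparrow\mathbb Z^d}q_\Lambda(V),\qquad q_\Lambda(V)=(Z_{\Lambda\setminus V}/Z_\Lambda)^2,$$
exists, is translation invariant, and satisfies
$$c\le q(V\cup\{y\})/q(V)\le1.\tag{2}$$

A *diagram* $X$ is a finite subgraph of the interaction graph in which some edges are blue and some are red. An edge may have both colours or neither. We also write $X$ for the vertex set. The *sources* of $X$ are $(A,B)$, where $A$ and $B$ are the sets of vertices of odd blue degree and odd red degree. The weight of $X$ is
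$$W(X)=q(X)\prod_{e\text{ edge of }X}\tau_e,\qquad \tau_e=\begin{cases}\sinh J_e\cosh J_e&\text{if $e$ has exactly one colour,}\\ \sinh^2J_e&\text{otherwise.}\end{cases}$$
The weight of a family of diagrams is the sum of their weights.

For finite $T\supset A\cup B$, let $\mathcal D(T,A,B)$ be the family of diagrams that have sources $(A,B)$, contain $T$, and have a vertex of $T$ in every component. The elements of
$$\Gamma(x)=\mathcal D(\{0\}\cup\{x\},\varnothing,\{0,x\})$$
are called *clusters*, with endpoint $D=x$. By parity a cluster contains a red path from $0$ to $x$, so it is connected.

**Lemma 3.** Let $\mu=2\log\cosh h>0$.

(a) $G(x)=W(\Gamma(x))$.

(b) $\sum_{X\in\mathcal D(T,A,B)}W(X)e^{\mu|X|}\le1$.

(c) For distinct $u,v\in T$, the diagrams in $\mathcal D(T,A,B)$ that contain a red path from $u$ to $v$ have total weight at most $G(v-u)$.

*Proof.* We first work in an arbitrary finite $\Lambda$, with the weight $W_\Lambda$ defined using $q_\Lambda$. Colour an edge blue if $\mathbf n$ is odd on it, and red if $\mathbf m$ is odd on it. For $X\in\mathcal D(T,A,B)$, let $\mathcal E_X$ be the event that the coloured union of the components meeting $T$ is $X$. In particular, these components do not contain $g$.

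Summing over the two currents on an edge $e$ of $X$ gives $\tau_e$. The remaining currents are arbitrary sourceless currents on $(\Lambda\setminus X)\cup\{g\}$. Hence
$$[A,B;\mathcal E_X]=W_\Lambda(X).\tag{3}$$
Together with (1), this gives (a).

For (b), define $\mathcal E'_X$ like $\mathcal E_X$, but ignore ghost edges when forming components. On $\mathcal E'_X$ the $2|X|$ currents from $X$ to the ghost take arbitrary even values, while on $\mathcal E_X$ they vanish. Thus $[A,B;\mathcal E'_X]=(\cosh h)^{2|X|}W_\Lambda(X)$. The events $\mathcal E'_X$ are disjoint, so the sum over $X$ is at most $\langle\sigma_A\rangle_\Lambda\langle\sigma_B\rangle_\Lambda\le1$.

For (c), decompose according to the set $S\supset T$ of vertices not connected to $g$. The currents outside $S$ contribute a factor $\omega(S)$ that does not depend on $A,B$. The currents inside $S$ are constrained only by their sources. Let $z(A)$ be the total weight of currents on $S$, without ghost, with sources $A$. Then $z(A)\le z(\varnothing)$, since the ratio is a zero-field spin correlation. By the switching lemma on $S$,
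$$\begin{aligned}z(A)\sum_{\partial\mathbf m=B}w(\mathbf m)\mathbf 1_{u\leftrightarrow v\text{ in }\mathbf m}&\le\sum_{\partial\mathbf n=\varnothing,\ \partial\mathbf m=B}w(\mathbf n)w(\mathbf m)\mathbf 1_{u\leftrightarrow v}\\&=z(\{u,v\})\,z(B\triangle\{u,v\})\ \le\ z(\{u,v\})\,z(\varnothing).\end{aligned}$$
Multiply by $\omega(S)/Z_\Lambda^2$ and sum over $S$. Summed over all $S\ni u,v$, the last expression gives $\langle\sigma_u;\sigma_v\rangle_\Lambda$ by (1).

Now let $\Lambda\uparrow\mathbb Z^d$. Parts (b) and (c) pass to the limit by Fatou's lemma. Part (a) passes to the limit because there are finitely many clusters of each size and (b) bounds the tail uniformly. ∎

By (3), $\mathbf W(\gamma)$ is the total weight of the clusters whose underlying piece is $\gamma$. The finite-volume forms of (a) and (b) also give, for every finite $\Lambda$,
$$\langle\sigma_u;\sigma_v\rangle_\Lambda\le e^{-c|u-v|}.\tag{4}$$

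The conditional covariance of $\sigma_u$ and $\sigma_v$ given $\sigma_y$ is nonnegative by FKG, and their conditional means are affine in $\sigma_y$. Hence
$$\langle\sigma_u;\sigma_v\rangle_\Lambda\ge\langle\sigma_u;\sigma_y\rangle_\Lambda\langle\sigma_y;\sigma_v\rangle_\Lambda\big/\langle\sigma_y;\sigma_y\rangle_\Lambda .$$
This gives Graham's inequality $G(x+y)\ge G(x)G(y)$ [9]. So $-\log G$ is subadditive. It is also even, finite by (a), and at least $c|x|$ by (4). By Fekete's lemma $\xi$ exists and is a norm, and
$$G(x)\le e^{-\xi(x)}\le e^{-t\cdot x}\qquad(t\in\mathcal K).\tag{5}$$

The factor $q$ is not multiplicative. For disjoint finite sets $U,V,S$, we measure the defect by
$$\Phi(U,V\mid S)=\log\frac{q(U\cup V\cup S)\,q(S)}{q(U\cup S)\,q(V\cup S)}.$$
It is symmetric in $U,V$ and satisfies the chain rule
$$\Phi(U\cup U',V\mid S)=\Phi(U,V\mid S)+\Phi(U',V\mid S\cup U).$$

**Lemma 4.** There is a function $\varphi(y)=Ce^{-c|y|}$ such that
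$$0\le\Phi(U,V\mid S)\le\sum_{y\in U,\,z\in V}\varphi(y-z).$$
The first inequality is strict if an edge joins $U$ to $V$.

*Proof.* By the chain rule we may take $U=\{y\}$ and $V=\{z\}$. With $\Delta=\Lambda\setminus(S\cup\{y,z\})$, the number $e^{\Phi/2}$ is the limit of
$$\frac{Z_{\Delta\cup\{y,z\}}Z_\Delta}{Z_{\Delta\cup\{y\}}Z_{\Delta\cup\{z\}}}=\theta\,\frac{\langle f_yf_z\rangle_\Delta}{\langle f_y\rangle_\Delta\langle f_z\rangle_\Delta}.$$
Here $\theta$ is the mean of $e^{J_{yz}\sigma_y\sigma_z}$ in the model on $\Delta\cup\{y,z\}$ with the coupling $J_{yz}$ removed. By Griffiths' inequalities, $\cosh J_{yz}\le\theta\le e^{J_{yz}}$ and the last fraction is at least $1$. This proves the lower bounds.

That fraction is at most $1+\langle f_y;f_z\rangle_\Delta$. Let $\ell_y$ be a large constant times the sum of the spins adjacent to $y$, so that both $\ell_y\pm f_y$ are increasing. Adding the two FKG inequalities $\langle\ell_y\pm f_y;\ell_z\mp f_z\rangle_\Delta\ge0$ gives
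$$\langle f_y;f_z\rangle_\Delta\le\langle\ell_y;\ell_z\rangle_\Delta\le Ce^{-c|y-z|},$$
where the last step is (4). ∎

## 3. Clusters have many cone edges

Fix $t\in\partial\mathcal K$. Constants may now depend on $t$. After permuting and reflecting coordinates, we may assume that $t_1>0$ and all $t_i\ge0$. Call $t\cdot y$ the *height* of $y$. Fix $r\ge2t_1$ larger than the length and the height difference of every edge.

For a cluster $\gamma$, write
$$x=D(\gamma),\qquad n=t\cdot x,\qquad s=|\gamma|.$$
A family $\mathcal F$ of clusters is *negligible* if, for all $s$,
$$\sum_{\gamma\in\mathcal F,\ |\gamma|=s}e^{t\cdot D(\gamma)}W(\gamma)\le Ce^{-cs}.$$
For given $s$ there are only polynomially many endpoints. So it suffices to prove such a bound for fixed $x$ and large $s$, uniformly in $x$. By Lemma 3(b), the clusters with $n<\mu s/2$ are negligible. In this section we therefore fix $x$ and $s$ with
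$$\mu s/2\le n\le rs.\tag{6}$$

A *level* is an integer $k$ with $r<k<n-r$. Its *band* is $\mathcal B_k=\{y:|t\cdot y-k|\le r\}$. Every path from $0$ to $x$ has a vertex in this band. The level is *narrow* for $\gamma$ if $\gamma\cap\mathcal B_k$ has diameter at most $L$.

**Lemma 5.** For $L$ large enough, the clusters with fewer than $\mu s/4$ narrow levels are negligible.

*Proof.* We will choose $\varepsilon>0$ small, then an integer $K>2r+1$ large, and then take $s\ge K$ large. The constants $C$ in this proof do not depend on $\varepsilon$ or $K$.

*Choosing the slabs.* For $a\in\{0,\dots,K-1\}$, consider the slabs $\{a+jK\le t\cdot y<a+(j+1)K\}$, $j\in\mathbb Z$. Call two vertices *separated* if they lie in different slabs or are more than $K$ apart. A given pair $y\ne z$ is separated for at most $C|y-z|$ of the $K$ values of $a$. Since $\sum_y|y|\varphi(y)<\infty$, we can choose $a=a(\gamma)$ so that
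$$\sum_{y,z\in\gamma\text{ separated}}\varphi(y-z)\le Cs/K.\tag{7}$$

*Cutting.* Let $\Pi_1,\dots,\Pi_N$ be the slabs contained in $\{0<t\cdot y<n\}$. Then $N\ge n/K-2$. Choose a red path from $0$ to $x$. For each $j$, it has a stretch that enters $\Pi_j$ from below at a vertex $u_j\in\Pi_j$, stays in $\Pi_j$, and leaves upwards from a vertex $v_j\in\Pi_j$. Thus
$$t\cdot(v_j-u_j)\ge K-2r.$$

Let $X_j$ be the subdiagram of $\gamma$ induced on the vertices that can be reached from $u_j$ by jumps of length at most $K$ within $\gamma\cap\Pi_j$. It contains the red stretch from $u_j$ to $v_j$. Let $X_0$ be the subdiagram induced on all remaining vertices. Let $F$ be the set of coloured edges of $\gamma$ that join different parts.

Vertices in different parts are separated. So (7) and Lemma 4 give
$$|F|\le Cs/K,\qquad W(\gamma)\le e^{Cs/K}\prod_{j=0}^NW(X_j).\tag{8}$$

*Counting the cuts.* Let $T$ consist of $0$, $x$ and the endpoints of the edges in $F$. It contains every $u_j$ and $v_j$. The *record* of $\gamma$ consists of $a$, $F$, the set $T\cap X_0$ and the points $u_j,v_j$.

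There are at most $e^{Cs(\log K)/K}$ records. To see this, list $T$ in the order of first visit by a walk from $0$ around a spanning tree of $\gamma$. The list has at most $Cs/K$ increments, of total length at most $2rs$. Padding with zero increments, we bound the number of lists by
$$e^{2rs/K}\Big(\sum_{y\in\mathbb Z^d}e^{-|y|/K}\Big)^{Cs/K}\le e^{Cs(\log K)/K}.$$
Given $T$, there are at most $KC^{|T|}$ choices for the record.

*The remainder $X_0$ is small.* The record determines $T_j=T\cap X_j$ and the sources $(A_j,B_j)$ of $X_j$, which lie in $T_j$. Since $\gamma$ is connected, $X_j\in\mathcal D(T_j,A_j,B_j)$. The record and the parts together determine $\gamma$.

Fix the record and sum (8) over the parts independently. For $j\ge1$, Lemma 3(c) and (5) bound the sum over $X_j$ by $e^{-(K-2r)}$. Lemma 3(b) bounds the sum over $X_0$ with $|X_0|\ge\varepsilon s$ by $e^{-\mu\varepsilon s}$. Using (6), we find that the clusters with $|X_0|\ge\varepsilon s$ have total weight at most
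$$\exp\Big(-n+2K+Cs\,\frac{\log K}{K}-\mu\varepsilon s\Big).$$
They are negligible once $K$ is large in terms of $\varepsilon$.

*Narrow levels.* Suppose now that $|X_0|<\varepsilon s$. At least $N(K-2r-1)\ge n-Cs/K-2K$ levels have their band inside some $\Pi_j$. Among them, discard

* those whose band meets $X_0$, of which there are at most $(2r+1)\varepsilon s$;
* those in a slab with $|X_j|>K/\varepsilon$, of which there are at most $\varepsilon s$, since there are at most $\varepsilon s/K$ such slabs.

By (6), at least $\mu s/4$ levels remain if $\varepsilon$ is small and $K$ and then $s$ are large. For each of them, $\gamma\cap\mathcal B_k$ lies in a single $X_j$, whose diameter is at most $K|X_j|\le K^2/\varepsilon$. Take $L=K^2/\varepsilon$. ∎

Fix this $L$. A level $k$ is a *neck* of $\gamma$ if the edges of $\gamma$ with an endpoint in $\mathcal B_k$ form one straight path with steps $e_1$. This path necessarily crosses the band.

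**Lemma 6.** For some $\eta>0$, the clusters with fewer than $\eta s$ necks are negligible.

*Proof.* We turn a narrow level $k$ into a neck as follows, making all choices by fixed rules. Choose $z\in\gamma\cap\mathcal B_k$.

1. Delete the vertices in $\mathcal B_k$, together with their edges.
2. Add the shortest straight path through $z$ with steps $e_1$ whose ends $z^-$ and $z^+$ lie below and above the band.
3. Join each surviving endpoint of a deleted edge to whichever of $z^\pm$ is on its side of the band. Use a shortest nearest-neighbour path, taking the steps that lead away from the band first, so that the path stays on that side.
4. Leave new edges uncoloured at first. The union $H$ of the paths in steps 2 and 3 is connected, and it contains every vertex whose blue or red degree now has the wrong parity. For each colour the number of such vertices is even. Pair them, and toggle that colour along a path in $H$ joining each pair.

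The result $\gamma'$ is a cluster in $\Gamma(x)$ with a neck at $k$. It differs from $\gamma$ only within a bounded distance of $z$, so $W(\gamma)\le CW(\gamma')$ by (2). Given $k$ and $\gamma'$, there are boundedly many possibilities for $z$, since it lies on the neck, and hence boundedly many for $\gamma$. So for some constant $M$, the preimages of $\gamma'$ under the operation at level $k$ have total weight at most $MW(\gamma')$.

Choose an integer $Q$ so large that the operation at $k$ changes nothing that touches $\mathcal B_{k'}$ when $|k-k'|\ge Q$. Fix a residue class modulo $Q$. Let $\mathrm{Nar}(\gamma)$ and $\mathrm{Neck}(\gamma)$ be the sets of narrow levels and of necks in this class.

Operating successively at the levels of a set $I\subset\mathrm{Nar}(\gamma)$ gives a cluster $\gamma'$ with $\mathrm{Neck}(\gamma')=\mathrm{Neck}(\gamma)\cup I$. For given $I$, the preimages of $\gamma'$ have total weight at most $M^{|I|}W(\gamma')$. Summing over clusters of all sizes, we obtain
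$$\begin{aligned}\sum_{\gamma\in\Gamma(x)}W(\gamma)\,2^{-|\mathrm{Neck}(\gamma)|}\Big(1+\frac1{2M}\Big)^{|\mathrm{Nar}(\gamma)|}&=\sum_\gamma\sum_{I\subset\mathrm{Nar}(\gamma)}W(\gamma)\,M^{-|I|}\,2^{-|\mathrm{Neck}(\gamma)|-|I|}\\&\le\sum_{\gamma'}\sum_{I\subset\mathrm{Neck}(\gamma')}W(\gamma')\,2^{-|\mathrm{Neck}(\gamma')|}\\&=G(x)\le e^{-n}.\end{aligned}$$

A cluster with at least $\mu s/4$ narrow levels has at least $\mu s/(4Q)$ of them in some residue class. Among these clusters, those with fewer than $\eta s$ necks therefore have total weight at most
$$Q\,e^{-n}\,2^{\eta s}\Big(1+\frac1{2M}\Big)^{-\mu s/(4Q)}.$$
Take $\eta$ small and apply Lemma 5. ∎

For $\kappa>0$, let $Y$ be the convex cone $\{y:t\cdot y\ge\kappa|y|\}$. An edge $\{v,v'\}$ of $\gamma$ with $v'=v+e_1$ is a *cone edge* if deleting it leaves two components, one containing $0$ and lying in $v-Y$, the other containing $x$ and lying in $v'+Y$.

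**Proposition 7.** There is $\eta'>0$ such that, for all small $\kappa$, the clusters with fewer than $\eta's$ cone edges are negligible.

*Proof.* By Lemma 6 we may assume that $\gamma$ has at least $\eta s$ necks. Keep $m\ge\eta s/(2r+1)$ of them, $k_1<\dots<k_m$, with gaps at least $2r$. The $i$th contains an edge $\{v_i,v_i'\}$ with $t\cdot v_i\le k_i<t\cdot v_i'$, and no other edge of $\gamma$ crosses height $k_i$ in this way. Deleting these $m$ edges leaves connected parts $P_0\ni0,P_1,\dots,P_m\ni x$, in order of height.

Let $y\in P_j$ with $j\ge i$ and $y\ne v_i'$. Then
$$t\cdot(y-v_i')\ge t_1(j-i+1),\qquad |y-v_i'|\le r(|P_i|+\dots+|P_j|).$$
For $j=i$, the first bound holds because $y$ is on the neck or above the band, and $r\ge2t_1$. For $j>i$, it follows from the gaps. The second bound follows from connectedness.

So if the upper component at the $i$th edge does not lie in $v_i'+Y$, there is $j\ge i$ with
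$$j-i+1\le\frac{\kappa r}{t_1}\,(|P_i|+\dots+|P_j|).$$
Take the smallest such $i$ and its interval $[i,j]$, then the smallest such index beyond $j$, and so on. These disjoint intervals cover all such indices, and they contain at most $\kappa rs/t_1$ integers in total.

The same argument applies to the lower components. Hence $\gamma$ has at least $m-2\kappa rs/t_1$ cone edges, which is at least $m/2$ for small $\kappa$. ∎

Fix such a $\kappa$, small enough that $e_1$ and all $e_1+e_i$ lie in $Y$.

## 4. Exact renewal and the proof of Theorem 2

The cone edges of a cluster $\gamma$ are ordered by height. By parity, each is red and not blue, so its edge weight is $b=\sinh J(e_1)\cosh J(e_1)$.

Deleting any $k$ cone edges splits $\gamma$ into translates of clusters $\gamma_0,\dots,\gamma_k$. All but the first are forward-contained, and all but the last are backward-contained. Conversely, any such sequence can be joined by red edges in direction $e_1$ to form a cluster. Since $Y+Y\subset Y$ and $e_1\in Y$, the cone edges of the result are exactly the joining edges and the cone edges of the $\gamma_i$.

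Suppose $\gamma$ has $m$ cone edges. Let $V_0,\dots,V_m$ be the vertex sets of the components left when all of them are deleted. For $i<j$, put
$$\Phi_{ij}=\Phi(V_i,V_j\mid V_{i+1}\cup\dots\cup V_{j-1}).$$
The chain rule gives $q(\gamma)=\prod_iq(V_i)\prod_{i<j}e^{\Phi_{ij}}$.

Let $v$ be the highest vertex of $V_i$ and $v'$ the lowest vertex of $V_j$. For $y\in V_i$ and $z\in V_j$, the cone conditions give
$$t\cdot(z-y)\ge\kappa|y-v|+t_1(j-i)+\kappa|z-v'|.$$
Summing over $y$ and $z$ in Lemma 4, we get a constant $\theta>0$, independent of $\gamma$, such that
$$0\le\Phi_{ij}\le Ce^{-2\theta(j-i)},\qquad\Phi_{i,i+1}>0.\tag{9}$$

For each pair $i<j$, independently place a *link* $(i,j)$ with probability $1-e^{-\Phi_{ij}}$. The link *covers* the $j-i$ cone edges between $V_i$ and $V_j$. Define
$$W^*(\gamma)=W(\gamma)\,\mathbb P(\text{every cone edge is covered}).$$
This is strictly positive by (9). For any set $\mathcal L$ of pairs,
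$$W(\gamma)\,\mathbb P(\text{the set of links is }\mathcal L)=\prod_e\tau_e\ \prod_iq(V_i)\prod_{(i,j)\in\mathcal L}(e^{\Phi_{ij}}-1).$$
Since $\Phi_{ij}$ depends only on $V_i,\dots,V_j$, the right side factorizes at each uncovered cone edge. Summing over $\mathcal L$ gives the exact identity
$$W(\gamma)=\sum b^k\,W^*(\gamma_0)\cdots W^*(\gamma_k).\tag{10}$$
The sum is over all sets of cone edges, $k\ge0$ is the size of the set, and $\gamma_0,\dots,\gamma_k$ is the corresponding splitting.

**Lemma 8 (mass gap).** For some $c>0$,
$$\sum_{\text{clusters }\gamma}W^*(\gamma)\,e^{t\cdot D(\gamma)+c|\gamma|}<\infty.$$

*Proof.* By Proposition 7, it suffices to show that $m$ cone edges are all covered with probability at most $2e^{-cm}$.

Call a link *long* if $j-i>\ell$, and let $R$ be the sum of $j-i$ over the long links present. By (9), for a large constant $\ell$,
$$\mathbb E\,e^{\theta R}\le\exp\Big(\sum_{j-i>\ell}\Phi_{ij}e^{\theta(j-i)}\Big)\le e^{\theta m/4}.$$
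Thus $\mathbb P(R\ge m/2)\le e^{-\theta m/4}$.

Now condition on the long links, and suppose $R<m/2$. Among the cone edges they leave uncovered, choose at least $m/(2\ell)$ whose indices differ by at least $\ell$. No short link covers two of these. So they remain uncovered independently, each with probability at least $\exp(-C\sum_{k\ge1}ke^{-2\theta k})>0$. ∎

*Proof of Theorem 2.* For a backward-contained cluster $\gamma$, let $\gamma^+$ be obtained by appending the edge from $D(\gamma)$ to the new marked vertex $D(\gamma)+e_1$. Define three measures by the following masses, and then forget the colours.

* The measure $\rho_L$ gives mass $bW^*(\gamma)e^{t\cdot D(\gamma^+)}$ to $\gamma^+$, for each backward-contained $\gamma$.
* The measure $\mathbf p$ gives the same mass to $\gamma^+$, for each diamond-contained $\gamma$.
* The measure $\rho_R$ gives mass $W^*(\gamma)e^{t\cdot D(\gamma)}$ to each forward-contained $\gamma$.

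They have the required supports, and they have exponential moments by Lemma 8.

Multiply (10) by $e^{t\cdot x}f(\gamma)$ and sum over $\Gamma(x)$. The terms with $k\ge1$ give exactly the sum over concatenations in Theorem 2. The term $k=0$ is at most $\|f\|_\infty E(x)$ in absolute value, where
$$E(x)=e^{t\cdot x}W^*(\Gamma(x))\le Ce^{-c|x|}$$
by Lemma 8. It remains to show that $\mathbf p$ has total mass one.

Let $p$ be the image of $\mathbf p$ under $D$, and let $\rho$ be the convolution of the images of $\rho_L$ and $\rho_R$. Taking $f=1$ gives
$$e^{t\cdot x}G(x)=E(x)+\sum_{k\ge0}(\rho*p^{*k})(x),\tag{11}$$
where $E$, $\rho$ and $p$ are nonzero and decay exponentially.

Write $\hat u(z)=\sum_yu(y)e^{z\cdot y}$. By (11), for small $z\in\mathbb R^d$, the sum $\hat G(t+z)$ is finite exactly when $\hat p(z)<1$. On the other hand, $\hat G$ is finite in the interior of $\mathcal K$ by (5), and infinite outside $\mathcal K$ by the definition of $\xi$. Near $0$, the function $\hat p$ is continuous. It is also strictly increasing in the direction $t$, because every step has positive height. Therefore, for small $z$,
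$$t+z\in\mathcal K\iff\hat p(z)\le1,\qquad t+z\in\partial\mathcal K\iff\hat p(z)=1.\tag{12}$$
In particular, $\hat p(0)=1$. ∎

## 5. Proof of Theorem 1

### The surface $\partial\mathcal K$

The single vertex $0$ and the red paths $(0,e_1)$ and $(0,e_1,e_1+e_i,2e_1+e_i)$ are diamond-contained clusters. Since $W^*>0$, the support of $p$ contains $e_1$, $2e_1$ and every $3e_1+e_i$. The differences of these vectors generate $\mathbb Z^d$.

Near $0$, the function $\log\hat p$ is therefore analytic, with gradient $m_z\neq0$ and positive definite Hessian $\Sigma_z$. By (12), $\partial\mathcal K$ coincides near $t$ with $t+\mathcal M$, where $\mathcal M=\{\hat p=1\}$ is an analytic hypersurface. The outer normal at $t+z$ is $m_z$.

Consider the map $(\lambda,z)\mapsto\lambda m_z$ on $(0,\infty)\times\mathcal M$. Its differential sends $(\dot\lambda,\dot z)$, with $\dot z\perp m_z$, to $\dot\lambda m_z+\lambda\Sigma_z\dot z$. Taking the scalar product with $\dot z$ shows that the differential is injective. By the analytic inverse function theorem, every $x$ in an open cone around $m_0$ can be written as
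$$x=\lambda m_z,\qquad\lambda=|x|/|m_z|,$$
where $z\in\mathcal M$ is small and depends analytically on $x/|x|$. Since $x$ is an outer normal to the convex set $\mathcal K$ at $t+z$,
$$\xi(x)=\max_{t'\in\mathcal K}t'\cdot x=(t+z)\cdot x.$$
Thus $\xi$ is analytic in this cone.

Every direction is an outer normal to $\mathcal K$ at some $t$, and so is the direction of the corresponding $m_0$. By compactness, it suffices to prove the asymptotic formula uniformly in a small cone around $m_0$.

### The random walk

For small $z\in\mathcal M$, the function $p_z(y)=p(y)e^{z\cdot y}$ is a probability distribution with mean $m_z$, covariance $\Sigma_z$ and uniformly exponential tails. Tilting in this way to reach all directions goes back to [11]. Multiplying (11) by $e^{z\cdot x}$ gives
$$e^{\xi(x)}G(x)=O(e^{-c|x|})+\sum_y\rho(y)e^{z\cdot y}\,U_z(x-y),\qquad U_z=\sum_{k\ge0}p_z^{*k}.\tag{13}$$
The walk gains height at every step, so $U_z\le1$. The terms with $|y|>\lambda^{1/4}$ therefore contribute $O(e^{-c\lambda^{1/4}})$.

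The local limit theorem gives, uniformly in $u\in\mathbb Z^d$ and in $z$,
$$p_z^{*k}(u)=\frac{\exp\big(-\frac1{2k}(u-km_z)\cdot\Sigma_z^{-1}(u-km_z)\big)}{(2\pi k)^{d/2}\sqrt{\det\Sigma_z}}+O(k^{-(d+1)/2}).\tag{14}$$
To check the uniformity, let $\chi_z$ be the characteristic function of the centred step. For $\zeta\in[-\pi,\pi]^d$, the support property above gives $|\chi_z(\zeta)|\le e^{-c|\zeta|^2}$, and Taylor's formula gives $|\chi_z(\zeta)-e^{-\zeta\cdot\Sigma_z\zeta/2}|\le C|\zeta|^3$. Both bounds are uniform in $z$. Hence
$$|\chi_z(\zeta)^k-e^{-k\zeta\cdot\Sigma_z\zeta/2}|\le Ck|\zeta|^3e^{-ck|\zeta|^2},$$
and Fourier inversion yields (14).

Take $u=x-y$ with $|y|\le\lambda^{1/4}$, so that $u-km_z=(\lambda-k)m_z-y$. For $|k-\lambda|>\lambda^{3/5}$, Chernoff's bound gives
$$p_z^{*k}(u)\le Ce^{-c(k-\lambda)^2/(k+\lambda)},$$
and these terms sum to $O(e^{-c\lambda^{1/5}})$.

For $|k-\lambda|\le\lambda^{3/5}$, the errors in (14) sum to $o(\lambda^{-(d-1)/2})$. The exponent in (14) is
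$$-\frac{\alpha_z(k-\lambda)^2}{2\lambda}+o(1),\qquad\alpha_z=m_z\cdot\Sigma_z^{-1}m_z.$$
The Gaussian sum over these $k$ is $\sqrt{2\pi\lambda/\alpha_z}\,(1+o(1))$. So, uniformly in $z$ and in $|y|\le\lambda^{1/4}$,
$$U_z(x-y)=\frac{1+o(1)}{(2\pi\lambda)^{(d-1)/2}\sqrt{\alpha_z\det\Sigma_z}}.$$

Substituting this in (13) proves the asymptotic formula, with
$$\psi(x/|x|)=\Big(\frac{|m_z|}{2\pi}\Big)^{(d-1)/2}\frac{\hat\rho(z)}{\sqrt{\alpha_z\det\Sigma_z}}.$$
This expression is positive and analytic in $z$, and hence in $x/|x|$. The expressions obtained from different $t$ agree on overlaps, because they are continuous and give the same limit along every lattice direction. ∎
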